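\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\def\ZZ{{\mathbf Z}}
\def\NN{{\mathbf N}}
\def\FF{{\mathbf F}}
\def\QQ{{\mathbf Q}}
\def\PP{{\mathbf P}}
\def\cJ{\mathcal{J}}
\def\cM{\mathcal{M}}
\def\cR{\mathcal{R}}
\def\cT{\mathcal{T}}
\def\cW{\mathcal{W}}
\def\fra{\mathfrak{a}}
\def\frb{\mathfrak{b}}
\def\frc{\mathfrak{c}}
\def\frp{\mathfrak{p}}
\def\frq{\mathfrak{q}}
\def\frM{\mathfrak{M}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator*{\lcm}{lcm}

\newtheorem{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
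\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}

\begin{document}

\title[Bernstein-Sato polynomials with multiplicities]{Bernstein-Sato polynomials with multiplicities in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020\,\emph{Mathematics Subject Classification}. Primary 13A35; Secondary 14F10, 14B05.}

\begin{abstract}
The Bernstein-Sato polynomials of a hypersurface in positive characteristic, defined by Musta\c{t}\u{a}, have simple roots, which are the truncations of the $F$-jumping exponents. By deforming the exponent in $f^m$ to order $k$, we obtain Bernstein-Sato polynomials with multiplicities, for arbitrary ideals. The case $k=1$ gives the polynomials of Musta\c{t}\u{a} and of Quinlan-Gallego. In every characteristic, we describe the roots and their multiplicities by explicit deformations of the test ideals. In $n$ variables and large characteristic, order $k=n$ gives the reduction of the whole Bernstein-Sato polynomial from characteristic zero, and for hypersurfaces the polynomials of all levels stabilize at this order. The bound $n$ is optimal.
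\end{abstract}

\maketitle

\section{Introduction}

Our aim is to extend the correspondence between Bernstein-Sato polynomials and test ideals found in \cite{Mus1}, so that it accounts for multiplicities and for all the roots that one sees in characteristic zero.

Recall that if $f$ is a nonzero polynomial over a field of characteristic zero, then its Bernstein-Sato polynomial $b_f(s)$ is the monic polynomial of least degree such that $b_f(s)f^s\in D[s]f^{s+1}$, where $D$ is the Weyl algebra. Budur, Musta\c{t}\u{a} and Saito \cite{BMS1} defined a similar polynomial $b_{\fra}(s)$ for every nonzero ideal $\fra$. The roots are negative rational numbers, and they need not be simple: for $f=x_1\cdots x_n$ we have $b_f=(s+1)^n$.

Let now $R$ be an $F$-finite regular domain of characteristic $p>0$, let $f\in R$ be nonzero, and put $D_R^e={\rm End}_{R^{p^e}}(R)$. Musta\c{t}\u{a} defined polynomials $b_f^{(e)}\in\QQ[s]$ that record the eigenvalues of the divided power Euler operators on a certain module. The eigenspace corresponding to $m/p^e$, where $0\leq m<p^e$, is
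\begin{equation}\label{eq_old}
D_R^e\cdot f^m/D_R^e\cdot f^{m+1}.
\end{equation}
The main theorem of \cite{Mus1} says that the roots of $b_f^{(e)}$ are the numbers $(\lceil p^e\lambda\rceil-1)/p^e$, where $\lambda$ runs over the $F$-jumping exponents of $f$ in $(0,1]$. Bitoun \cite{Bit1} passed to the limit over $e$ and obtained $p$-adic roots, and Quinlan-Gallego \cite{QG} treated arbitrary ideals (see also \cite{TXZ}). There are further extensions to unit $F$-modules and Cartier modules \cite{Sta,BSt,Tak}, and to singular rings \cite{JNQ}.

In all these theories the Euler operators act semisimply, so there are no multiplicities. Moreover, some roots are lost. For $f=x_1^2+\cdots+x_n^2$, with $n\geq 3$, the root $-n/2$ of $b_f$ is not detected in any large characteristic. Quinlan-Gallego asked for a notion of multiplicity in \cite[Question~6.17]{QG}, and both problems are raised in the introduction of \cite{BQ}. It is shown there that working modulo $p^m$ produces no new negative roots, and that the resulting ``strength'' of a root does not behave like a multiplicity. For monomial ideals, the set of roots was recovered by reduction mod $p$ in \cite{BMS2}.

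We stay in characteristic $p$, and let the exponent in (\ref{eq_old}) move infinitesimally. Fix $k\geq 1$ and put $q=p^{e-1}$. The differential operators of order $\leq q$, which generate $D_R^e$, act by the Leibniz rule on expressions $hf^{q\epsilon}$, with $h\in R_f[\epsilon]/(\epsilon^k)$. Let $M^e(m)$ be the $R[\epsilon]$-module that they generate from $f^{m+q\epsilon}$, and let $\mu^e(m)$ be the nilpotency order of $\epsilon$ on $M^e(m)/M^e(m+1)$, that is, the least $l\geq 0$ such that $\epsilon^l$ kills this quotient. The \emph{Bernstein-Sato polynomials of order $k$} are
$$b_{f,k}^{(e)}(s)=\prod_{m=0}^{p^e-1}\left(s-\frac{m}{p^e}\right)^{\mu^e(m)}\in\QQ[s],\qquad
b_{f,k}(s)=\prod_{m=0}^{p-1}(s-m)^{\mu^1(m)}\in\FF_p[s].$$
For $k=1$ these are the polynomials of \cite{Mus1}.

On the other side of the correspondence, we deform the test ideal $\tau(f^{\lambda})$ to a submodule $\cT(f^{\lambda})$ of $R[T]/(T^k)$. Suppose for simplicity that $k\leq p$, and that $f$ is the reduction of $\widetilde f\in\ZZ[x_1,\ldots,x_n]$. Put $\Delta=(\widetilde f(x)^p-\widetilde f(x^p))/p$, and let $C\colon R\to R$ be the Cartier operator. Then $\cT(f^{\lambda})$ is generated over $R[fT,(\partial_1f)T,\ldots,(\partial_nf)T]$ by the elements
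$$\sum_{j<k}C(h\Delta^j)\,\frac{T^j}{j!},\qquad h\in\tau(f^{p\lambda}).$$
These modules decrease as $\lambda$ grows, and setting $T=0$ gives $\tau(f^{\lambda})$. A \emph{jumping exponent of order $k$} is a $\lambda>0$ such that $\cT(f^{\lambda-\eta})/\cT(f^{\lambda})\neq 0$ for $0<\eta\ll 1$. Its \emph{multiplicity} $\mult(\lambda)$ is the nilpotency order of $fT$ on this quotient. The theorem of \cite{Mus1} is the case $k=1$ of our first result.

\begin{introthm}\label{thmA}
Let $R$ be an $F$-finite regular domain of characteristic $p>0$, let $f\in R$ be nonzero, and let $k\geq 1$. The jumping exponents of order $k$ of $f$ in $(0,1]$ are finitely many rational numbers $\lambda_1,\ldots,\lambda_h$, and they include the $F$-jumping exponents in $(0,1]$. For every $e\geq 1$, the roots of $b_{f,k}^{(e)}$ are precisely the numbers $(\lceil p^e\lambda_i\rceil-1)/p^e$. The multiplicity of $m/p^e$ as a root is the nilpotency order of $fT$ on $\cT(f^{m/p^e})/\cT(f^{(m+1)/p^e})$. In particular,
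$$b_{f,k}^{(e)}(s)=\prod_{i=1}^h\left(s-\frac{\lceil p^e\lambda_i\rceil-1}{p^e}\right)^{\mult(\lambda_i)}\quad\text{for}\ e\gg 0.$$
\end{introthm}

We make both constructions for an arbitrary nonzero ideal $\fra$. The corresponding statement is Theorem~\ref{thm_main}, which for $k=1$ gives the description of the approximating polynomials in \cite{QG}.

Our second result shows that nothing is lost once the order reaches the dimension.

\begin{introthm}\label{thmB}
Let $\fra\subseteq\ZZ[x_1,\ldots,x_n]$ be a nonzero ideal, with reduction $\fra_p\subseteq\FF_p[x_1,\ldots,x_n]$. For all but finitely many primes $p$, we have
$$b_{\fra_p,k}(s)=b_{\fra}(s)\ {\rm mod}\ p\qquad\text{for every}\ k\geq n.$$
\end{introthm}

The bound $k\geq n$ is optimal, since multiplicities of order $k$ are at most $k$, while $x_1\cdots x_n$ has a root of multiplicity $n$. It was shown in \cite{MTW} that if $p\gg 0$, then $\lceil p\lambda\rceil-1$ is a root of $b_f$ mod $p$ for every positive $F$-jumping exponent $\lambda$ of $f_p$. By Theorems~\ref{thmA} and~\ref{thmB}, the jumping exponents of order $n$ give in this way \emph{all} the roots.

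The stabilization at order $n$ holds for all $e$ at once, and uniformly in $f$.

\begin{introthm}\label{thmC}
Given $n,d\geq 1$, there is $p_0$ with the following property. If $\kappa$ is a perfect field of characteristic $p>p_0$, and $f\in\kappa[x_1,\ldots,x_n]$ is nonzero of degree $\leq d$, then
$$b_{f,k}^{(e)}=b_{f,n}^{(e)}\qquad\text{for all}\ k\geq n\ \text{and}\ e\geq 1.$$
Hence the jumping exponents and their multiplicities do not depend on $k\geq n$. Moreover, $b_{f,n}$ is the reduction of the Bernstein-Sato polynomial of a complex polynomial of degree $\leq d$ in $n$ variables.
\end{introthm}

Some condition on $p$ is necessary here. In any characteristic, the multiplicities stay bounded as $k$ grows if and only if $f^{l-1}\in(f,\partial_1f,\ldots,\partial_nf)^l$ for some $l\geq 1$. This holds when $p>d^n$, but it fails for $f=x^p$ (see Proposition~\ref{prop_tame} and Remark~\ref{rem_degree}). We do not have an explicit value for $p_0$.

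Several of our tools come from earlier work. Truncating the variable $s$ in $f^s$ is familiar from Beilinson's construction of nearby cycles \cite{Bei}. The action of the operators of order $\leq q$, and its Frobenius descent, are instances of Berthelot's theory \cite{Ber}. The change of basis that produces $\cT(f^{\lambda})$ is a local form of the Cartier transform of Ogus and Vologodsky \cite{OV}, and the element $\Delta$ also appears in the Fedder-type criterion of \cite{KTY}. The idea of controlling the support of the reduction of a $D$-module by homological information from characteristic zero is taken from \cite{Bit2}.

\bigskip

The paper is organized as follows. In \S 2 we review the facts that we need about Bernstein-Sato polynomials and test ideals. In \S 3 we define the polynomials of order $k$, and relate them to the action of the Euler operator on the graph embedding. In \S 4 we introduce the modules $\cT(\fra^{\lambda})$ and prove Theorem~\ref{thmA}. In \S 5 we prove Theorems~\ref{thmB} and~\ref{thmC}, by a degree estimate in local cohomology. We close with examples and two questions.

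\section{Bernstein-Sato polynomials and test ideals}

Throughout the paper, $\fra$ is an ideal in a domain $R$, generated by nonzero elements $f_1,\ldots,f_r$. We use multi-index notation: $f^a=\prod_if_i^{a_i}$ and $|a|=\sum_ia_i$.

Suppose that $R$ carries commuting derivations $\partial_1,\ldots,\partial_n$. On $B=R[y_1,\ldots,y_r]\delta$ we consider the operators
$$\partial_j\cdot h\delta=\Big(\partial_jh+\sum_iy_i(\partial_jf_i)h\Big)\delta,\qquad
t_i\cdot h\delta=\Big(\frac{\partial h}{\partial y_i}+f_ih\Big)\delta.$$
These are the rules for differentiating $\delta=\exp(\sum_iy_if_i)$. In characteristic zero, $B$ is the push-forward of $R$ by the graph of $(f_1,\ldots,f_r)$, with $y_i=-\partial_{t_i}$. The $y_i$ and $t_i$ commute with $R$ and with the $\partial_j$, and $[t_i,y_i]=1$. The \emph{Euler operator} $s=\sum_iy_it_i$ satisfies
\begin{equation}\label{eq_shift}
t_is=(s+1)t_i.
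\end{equation}

An \emph{$\fra$-sequence} is a sequence of ideals $\frb_{\bullet}=(\frb_l)_{l\geq 0}$ such that $\fra\frb_l\subseteq\frb_{l+1}$. We denote by $G(\frb_{\bullet})$ the smallest $R$-submodule of $B$ that is preserved by the $\partial_j$ and contains $y^a\frb_{|a|}\delta$ for all $a\in\NN^r$. It is preserved by all $y_it_{i'}$.

When $R=A[x_1,\ldots,x_n]$, the module $B$ is generated by $\delta$ over the Weyl algebra $\cW=A\langle x,\partial,y,t\rangle$ in $n+r$ variables. We grade $\cW$ by \emph{weight}, with $t_i$ of weight $1$, $y_i$ of weight $-1$, and $x_j,\partial_j$ of weight $0$. Since $t^b\delta=f^b\delta$, for every ideal $\frc$ and every $l\geq 0$ we have
\begin{equation}\label{eq_G}
G(\fra^{\bullet}\frc)=\cW_{\geq 0}\,\frc\delta,\qquad
G(\fra^{\bullet+l})=\cW_{\geq l}\,\delta=\sum_{|b|=l}t^bG(\fra^{\bullet}).
\end{equation}
If $A$ is a field of characteristic zero, then $b_{\fra}$ is by definition the minimal polynomial of $s$ on $G(\fra^{\bullet})/G(\fra^{\bullet+1})$. It exists, and its roots are negative rational numbers (see \cite{BMS1} and \cite{Mus2}).

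\bigskip

Suppose now that $R$ is an $F$-finite regular domain of characteristic $p$. We can cover $\Spec(R)$ by affine open subsets on which there is a \emph{$p$-basis} $x_1,\ldots,x_n$ (see \cite{KN}). This means that for every power $q$ of $p$, the monomials $x^u$ with $0\leq u_j<q$ form a basis over the subring of $q$-th powers. If $R$ has a $p$-basis, then we have the dual derivations $\partial_j$, with $\partial_j^p=0$. The divided powers $\partial^{[u]}$ with $|u|\leq l$ form an $R$-basis of the operators of order $\leq l$. The matrix algebra ${\rm End}_{R^q}(R)$ is generated by $R$ and the $\partial_j^{[i]}$ with $i<q$. This has the following standard consequence.

\begin{lemma}\label{lem_descent}
Suppose that $R$ has a $p$-basis. Let $U$ be a localization of $R$, and $V$ an $\FF_p$-vector space. Let $z\mapsto z^{(q)}$ be the endomorphism of $U\otimes_{\FF_p}V$ that raises the first factor to the power $q$, so that every element is uniquely written as $z=\sum_ux^uz_u^{(q)}$, with $0\leq u_j<q$. Then
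$$N\longmapsto N^{[q]}:=\bigoplus_ux^uN^{(q)}$$
is an isomorphism from the ordered set of $R$-submodules of $U\otimes V$ onto the ordered set of $R$-submodules preserved by the $\partial_j^{[i]}$ with $i<q$.
\end{lemma}

For an ideal $\frb$, we denote by $\frb^{[1/q]}$ the smallest ideal $J$ such that $\frb\subseteq J^{[q]}$. Locally, it is generated by the $z_u$ with $z\in\frb$. The test ideal of Hara and Yoshida \cite{HY} is given by $\tau(\fra^{\lambda})=(\fra^{\lceil q\lambda\rceil})^{[1/q]}$ for $q\gg 0$. We use the following properties, for which we refer to \cite{BMSm}. The test ideals are decreasing and right-continuous in $\lambda$. We have $\tau(\fra^{\lambda})^{[1/q]}=\tau(\fra^{\lambda/q})$, and $\fra\,\tau(\fra^{\lambda})\subseteq\tau(\fra^{\lambda+1})$, with equality if $\lambda\geq r-1$. In particular, $\tau(\fra^{m+r-1})\subseteq\fra^m\subseteq\tau(\fra^m)$ for $m\in\NN$, hence
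\begin{equation}\label{eq_Skoda}
\tau(\fra^{(m+r-1)/q})\subseteq(\fra^m)^{[1/q]}\subseteq\tau(\fra^{m/q}).
\end{equation}
The $F$-jumping exponents are the $\lambda>0$ at which $\tau(\fra^{\lambda})$ changes. They are rational, and every bounded interval contains finitely many of them (see \cite{ST} for this generality).

\section{Deforming the exponent in positive characteristic}

In this section and the next one, $R$ is an $F$-finite regular domain of characteristic $p$. We fix $k\geq 1$, and put
$$U=R_{f_1\cdots f_r},\qquad\Lambda=\FF_p[\epsilon_1,\ldots,\epsilon_r]/(\epsilon_1,\ldots,\epsilon_r)^k,\qquad|\epsilon|=\epsilon_1+\cdots+\epsilon_r.$$
For $e\geq 1$ and $q=p^{e-1}$, let $\cM^e$ be the free $U\otimes\Lambda$-module generated by the symbol $f^{q\epsilon}$. A differential operator $P$ on $R$ of order $\leq q$ acts on $\cM^e$ by
$$P\cdot hf^{q\epsilon}=\Big(P(h)+\sum_i\epsilon_if_i^{-q}\,[P,f_i^q](h)\Big)f^{q\epsilon}.$$
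This is the formula given by the Leibniz rule when the $\epsilon_i$ are integers. We call an $R\otimes\Lambda$-submodule of $\cM^e$ \emph{stable} if it is preserved by all such $P$.

For $m\in\NN$, let $M^e(m)$ be the smallest stable submodule containing
$$\epsilon^{\gamma}f^{-p^e\gamma}\,\fra^{m+p^e|\gamma|}f^{q\epsilon}\qquad\text{for all}\ \gamma\in\NN^r.$$
Thus a negative power of $f_i$ is allowed if it comes with a suitable power of $\epsilon_i$, as in the functional equation of \cite{BMS1}. When $r=1$, this module is generated by $f^{m+q\epsilon}$. We denote by $\mu^e(m)\leq k$ the nilpotency order of $|\epsilon|$ on $M^e(m)/M^e(m+1)$. Writing $\{\cdot\}$ for the fractional part, we define
$$b_{\fra,k}^{(e)}(s)=\lcm_{m\geq 0}\left(s-\left\{\frac{m}{p^e}\right\}\right)^{\mu^e(m)}\in\QQ[s],\qquad
b_{\fra,k}(s)=\lcm_{m\geq 0}\,(s-m)^{\mu^1(m)}\in\FF_p[s].$$

The above operators are $R^{p^e}$-linear. If $r=1$, it follows that $M^e(m+p^e)=f^{p^e}M^e(m)$, and we recover the definitions in the Introduction. It also follows that $M^e(m)$ commutes with localization, so that $\mu^e(m)$ is the maximum of the corresponding numbers on an affine open cover. We may therefore assume from now on that $R$ has a $p$-basis.

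\begin{remark}
If $k=1$, then $M^e(m)=D_R^e\cdot\fra^m$. Hence $b_{\fra,1}^{(e)}$ is the polynomial $b_f^{(e)}$ of \cite{Mus1} when $\fra=(f)$, and in general it is the $e$-th approximating polynomial of \cite{QG}. Note also that $b_{\fra,k}^{(e)}$ divides $b_{\fra,k+1}^{(e)}$.
\end{remark}

We first reduce to the case $e=1$. On $\cM^1$, the derivation $\partial_j$ acts as
$$\nabla_j=\partial_j+\sum_i\epsilon_i\frac{\partial_jf_i}{f_i}.$$
For an $\fra$-sequence $\frb_{\bullet}$, let $M(\frb_{\bullet})$ be the smallest stable submodule of $\cM^1$ containing all $\epsilon^{\gamma}f^{-p\gamma}\frb_{p|\gamma|}f^{\epsilon}$. With $e$ fixed, we consider the $\fra$-sequences $\frb^m_{\bullet}$ given by
$$\frb^m_l=(\fra^{m+ql})^{[1/q]}.$$

\begin{proposition}\label{prop_level}
If we identify both $\cM^e$ and $\cM^1$ with $U\otimes\Lambda$, then $M^e(m)=M(\frb^m_{\bullet})^{[q]}$. Hence $\mu^e(m)$ is the nilpotency order of $|\epsilon|$ on $M(\frb^m_{\bullet})/M(\frb^{m+1}_{\bullet})$.
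\end{proposition}

\begin{proof}
Among the $\partial^{[u]}$ with $|u|\leq q$, only the $\partial_j^{[q]}$ can fail to commute with $f_i^q$, and $[\partial_j^{[q]},f_i^q]=(\partial_jf_i)^q$. By Lemma~\ref{lem_descent}, the $R\otimes\Lambda$-submodules of $\cM^e$ that are preserved by the other $\partial^{[u]}$ are the $N^{[q]}$, with $N$ an $R\otimes\Lambda$-submodule of $\cM^1$. If all $u_i<q$, then
$$\partial_j^{[q]}\cdot x^uz^{(q)}f^{q\epsilon}=x^u(\nabla_jz)^{(q)}f^{q\epsilon}.$$
Therefore $N^{[q]}$ is stable if and only if $N$ is stable. Finally, $N^{[q]}$ contains $\epsilon^{\gamma}f^{-p^e\gamma}\fra^{m+p^e|\gamma|}$ if and only if $N$ contains $\epsilon^{\gamma}f^{-p\gamma}\frb^m_{p|\gamma|}$.
\end{proof}

We next show that these modules are generalized eigenspaces for Euler operators. The elements $y_i^p$ commute with all the operators on $B$. We put
$$B_k=B/(y_1^p,\ldots,y_r^p)^kB,$$
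and denote by $G_k(\frb_{\bullet})$ the image of $G(\frb_{\bullet})$ in $B_k$.

\begin{proposition}\label{prop_Euler}
There is an embedding $B_k\hookrightarrow\bigoplus_u\cM^1$, with $u$ running over $\{0,\ldots,p-1\}^r$, such that $s$ acts on the summand of index $u$ as $|u|+|\epsilon|$, and such that
$$G_k(\frb_{\bullet})=\bigoplus_uM(\frb_{|u|+\bullet})$$
for every $\fra$-sequence $\frb_{\bullet}$.
\end{proposition}

\begin{proof}
Write $(z)_l=z(z-1)\cdots(z-l+1)$. The $U$-linear map
$$U\otimes_RB\longrightarrow U[s_1,\ldots,s_r]f_1^{s_1}\cdots f_r^{s_r},\qquad y^a\delta\longmapsto\prod_i(s_i)_{a_i}f_i^{s_i-a_i},$$
takes a basis to a basis. It commutes with the $\partial_j$, and it turns $y_it_i$ into $s_i$, and $y_i^p$ into $(s_i^p-s_i)/f_i^p$. By the Chinese Remainder Theorem, the substitutions $s_i=u_i+\epsilon_i$ give an isomorphism $U\otimes_RB_k\simeq\bigoplus_u\cM^1$. Since $B_k$ is free over $R$, we get the embedding.

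The module $G_k(\frb_{\bullet})$ is preserved by the $s_i$, hence it is the direct sum of its projections, and these are $\Lambda$-modules. Now $(u_i+\epsilon_i)_{a_i}$ is a unit times $\epsilon_i^{\gamma_i}$, where $\gamma_i\geq 0$ is the least integer with $a_i\leq u_i+p\gamma_i$. Therefore the projection of index $u$ is the stable module generated by the sets
$$\epsilon^{\gamma}f^{u-a}\frb_{|a|}\subseteq\epsilon^{\gamma}f^{-p\gamma}\frb_{|u|+p|\gamma|}.$$
This inclusion is an equality when $a=u+p\gamma$, which completes the proof.
\end{proof}

Let $\beta^e_m\in\FF_p[s]$ be the minimal polynomial of $s$ on $G_k(\frb^m_{\bullet})/G_k(\frb^{m+1}_{\bullet})$. Since $\frb^m_{|u|+\bullet}=\frb^{m+q|u|}_{\bullet}$, the two propositions give
\begin{equation}\label{eq_beta}
\beta^e_m(s)=\lcm_u\,(s-|u|)^{\mu^e(m+q|u|)}.
\end{equation}

\begin{corollary}\label{cor_level1}
If $R$ is a polynomial ring over a perfect field, then $b_{\fra,k}$ is the minimal polynomial of $s$ on $G_k(\fra^{\bullet})/G_k(\fra^{\bullet+1})$.
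\end{corollary}

\begin{proof}
This minimal polynomial is $\beta^1_0$, and it divides $b_{\fra,k}$ by (\ref{eq_beta}). By (\ref{eq_shift}) and (\ref{eq_G}), the polynomial $\beta^1_m(s)$ divides $\beta^1_0(s+m)$. Since $s^{\mu^1(m)}$ divides $\beta^1_m(s)$, we conclude that $b_{\fra,k}$ divides $\beta^1_0$.
\end{proof}

\begin{corollary}
The polynomials $b_{\fra,k}^{(e)}$ and $b_{\fra,k}$ do not depend on the generators of $\fra$.
\end{corollary}

\begin{proof}
By (\ref{eq_beta}), the multiplicity of $i/p^e$ in $b_{\fra,k}^{(e)}$ is the largest order of vanishing at $0$ of the $\beta^e_m$ with $m\equiv i$ (mod $p^e$). It is enough to show that this number does not change when we add a generator $f_{r+1}=\sum_ic_if_i$.

Use $y_i+c_iy_{r+1}$, for $i\leq r$, and $y_{r+1}$ as new variables. This does not affect the operator $s$, the ideal $(y_1^p,\ldots,y_{r+1}^p)$, or the sum of the $y^a\frb_{|a|}\delta$. It changes $\partial_j$ by an $R$-linear combination of the $y_{r+1}t_i$, so it does not affect $G(\frb_{\bullet})$. In the new variables, the module $G(\frb_{\bullet})$ for the $r+1$ generators is $\bigoplus_ly_{r+1}^lG(\frb_{l+\bullet})$. On the $l$-th summand the Euler operator is $s+l$, and the truncation is at order $k-\lfloor l/p\rfloor$. Hence the new $\beta^e_m$ is the least common multiple of $\beta^e_m$ and of some divisors of the $\beta^e_{m+ql}(s-l)$. By (\ref{eq_beta}), the order at $0$ of each of these is at most $\mu^e(m')$ for some $m'\equiv m$ (mod $p^e$).
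\end{proof}

\section{Deformed test ideals and their jumping exponents}

We keep the notation of the previous section, and introduce the variables
$$T_i=\frac{\epsilon_i-\epsilon_i^p}{f_i^p},\qquad\text{so that}\qquad\epsilon_i=\sum_{l\geq 0}(f_i^pT_i)^{p^l}.$$
We have $U\otimes\Lambda=U[T]/(T)^k$, where $T=(T_1,\ldots,T_r)$, and the $\partial_j$ kill the $T_i$. Let $\phi$ be the endomorphism of this ring that fixes the $T_i$ and is the Frobenius on $U$. Every element is uniquely written as $z=\sum_ux^u\phi(z_u)$, with $0\leq u_j<p$. The \emph{Cartier operator} is $C(z)=z_{(p-1,\ldots,p-1)}$. Note that each $z_u$ is obtained by applying $C$ to a monomial multiple of $z$. We put
$$\sigma=\sum_if_iT_i,\qquad\xi_j=\sum_i(\partial_jf_i)T_i,\qquad\cR=R[f_1T_1,\ldots,f_rT_r,\xi_1,\ldots,\xi_n]\subseteq R[T]/(T)^k.$$

Lemma~\ref{lem_descent} does not apply directly to the $\nabla_j$, since their $p$-th powers need not vanish. In order to correct them, consider
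$$\eta_j=\sum_{l\geq 0}\phi(\xi_j)^{p^l}x_j^{p^{l+1}-1},\qquad\omega_j=\sum_i\epsilon_i\frac{\partial_jf_i}{f_i}-\eta_j.$$
Explicitly, we have
\begin{equation}\label{eq_omega}
\omega_j=\sum_i\sum_{l\geq 0}T_i^{p^l}\left(f_i^{p^{l+1}-1}\partial_jf_i-(\partial_jf_i)^{p^{l+1}}x_j^{p^{l+1}-1}\right)\in R[T]/(T)^k.
\end{equation}

\begin{lemma}\label{lem_E}
We have $\nabla_j^p=-\phi(\xi_j)$. Moreover, there is $E\in R[T]/(T)^k$, with constant term $1$, such that $\partial_jE=\omega_jE$ for all $j$.
\end{lemma}

\begin{proof}
By Jacobson's formula, $(\partial_j+z)^p$ is multiplication by $\psi_j(z)=z^p+\partial_j^{p-1}(z)$. This is additive in $z$. It vanishes for $z=\partial_jf_i/f_i$, since in that case $\partial_j+z$ is conjugate to $\partial_j$. Therefore
$$\psi_j\Big(\epsilon_i\frac{\partial_jf_i}{f_i}\Big)=(\epsilon_i^p-\epsilon_i)\Big(\frac{\partial_jf_i}{f_i}\Big)^p=-T_i(\partial_jf_i)^p,$$
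which gives the first assertion. Since $\partial_j^{p-1}(x_j^{p^{l+1}-1})=-x_j^{p^{l+1}-p}$, the sum $\psi_j(\eta_j)$ telescopes to $-\phi(\xi_j)$. Hence $(\partial_j-\omega_j)^p=0$.

The operators $\partial_j-\omega_j$ commute, because the forms $df_i/f_i$ are closed and $\partial_{j'}\eta_j=0$ for $j'\neq j$. It follows that they all kill
$$E=(-1)^n\prod_j(\partial_j-\omega_j)^{p-1}\big(x_1^{p-1}\cdots x_n^{p-1}\big).$$
By (\ref{eq_omega}), this element has coefficients in $R$ and constant term $1$.
\end{proof}

If $k\leq p$, and each $f_i$ is the reduction of some $\widetilde f_i\in\ZZ[x_1,\ldots,x_n]$, then (\ref{eq_omega}) reads $\omega_j=\sum_iT_i\,\partial_j\Delta_i$, where $\Delta_i=(\widetilde f_i(x)^p-\widetilde f_i(x^p))/p$. In this case we may take $E=\exp(\sum_i\Delta_iT_i)$.

We fix any $E$ as in the lemma. For an $\fra$-sequence $\frb_{\bullet}$, let $\cT(\frb_{\bullet})$ be the $\cR$-submodule of $R[T]/(T)^k$ generated by
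$$T^{\gamma}C(hE),\qquad\gamma\in\NN^r,\ h\in\frb_{p|\gamma|}.$$

\begin{proposition}\label{prop_Cartier}
The map $N\mapsto E^{-1}\bigoplus_ux^u\phi(N)$ is an isomorphism from the ordered set of $\cR$-submodules of $U[T]/(T)^k$ onto the ordered set of stable submodules of $\cM^1$. It takes $\cT(\frb_{\bullet})$ to $M(\frb_{\bullet})$. If it takes $N$ to $M$, then it takes $\sigma N$ to $|\epsilon|M$.
\end{proposition}

\begin{proof}
Let $\cR'$ be the ring generated by $R$ and $\phi(\cR)$. It is generated over $R\otimes\Lambda$ by the $\phi(\xi_j)=-\nabla_j^p$. Hence the stable submodules of $\cM^1$ are the $\cR'$-submodules preserved by the $\nabla_j$. We have $E\nabla_jE^{-1}=\partial_j+\eta_j$, and $\eta_j\in\cR'$. Therefore $M$ is stable if and only if $EM$ is an $\cR'$-submodule preserved by the $\partial_j$. By Lemma~\ref{lem_descent}, applied with $V=\FF_p[T]/(T)^k$, this means that $EM=\bigoplus_ux^u\phi(N)$ for a unique $\cR$-submodule $N$.

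Since $\epsilon^{\gamma}f^{-p\gamma}$ is $T^{\gamma}$ times a unit of $\Lambda$, the module $M$ contains $M(\frb_{\bullet})$ if and only if $EM$ contains all $T^{\gamma}\frb_{p|\gamma|}E$. This is equivalent to $N\supseteq\cT(\frb_{\bullet})$. The last assertion holds because $\phi(\sigma)=|\epsilon|-|\epsilon|^p$ is $|\epsilon|$ times a unit of $\Lambda$.
\end{proof}

For a real $\lambda\geq 0$ we put
$$\cT(\fra^{\lambda}):=\cT(\frb_{\bullet}),\qquad\text{where}\ \frb_l=\tau(\fra^{p\lambda+l}).$$
The \emph{jumping exponents of order $k$} of $f_1,\ldots,f_r$ are the $\lambda>0$ such that $\cT(\fra^{\lambda-\eta})\neq\cT(\fra^{\lambda})$ for all small $\eta>0$. By Proposition~\ref{prop_Cartier}, these exponents, and the nilpotency orders of $\sigma$ on the quotients $\cT(\fra^{\lambda})/\cT(\fra^{\lambda'})$, can be read from the modules $M(\frb_{\bullet})$. Hence they do not depend on $E$ or on the $p$-basis. When $R$ has no global $p$-basis, we take their union, respectively their maximum, over a finite affine cover.

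If $r=1$, then $\tau(f^{p\lambda+p\gamma})=f^{p\gamma}\tau(f^{p\lambda})$. In this case the generators with $\gamma=0$ suffice, so we get the module in the Introduction. We also see that $\cT(f^{\lambda+1})=f\,\cT(f^{\lambda})$.

\begin{theorem}\label{thm_main}
With the above notation, the following hold for all $e,k\geq 1$.
\begin{enumerate}
\item[i)] Every $F$-jumping exponent of $\fra$ is a jumping exponent of order $k$. If $\lambda$ is a jumping exponent of order $k$, then $p\lambda$ is an $F$-jumping exponent.
\item[ii)] The number $\mu^e(m)$ is the nilpotency order of $\sigma$ on $\cT(\frb^m_{\bullet})/\cT(\frb^{m+1}_{\bullet})$, and
\begin{equation}\label{eq_sandwich}
\cT(\fra^{(m+r-1)/p^e})\subseteq\cT(\frb^m_{\bullet})\subseteq\cT(\fra^{m/p^e}).
\end{equation}
\item[iii)] Every root of $b_{\fra,k}^{(e)}$ is the fractional part of $(\lceil p^e\lambda\rceil-i)/p^e$, for some jumping exponent $\lambda$ of order $k$ and some $i\in\{1,\ldots,r\}$. Conversely, every such exponent $\lambda>(r-1)/p^e$ gives a root in this way, for some $i$.
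\end{enumerate}
\end{theorem}

\begin{proof}
Setting $T=0$ maps $\cT(\fra^{\lambda})$ onto $\tau(\fra^{p\lambda})^{[1/p]}=\tau(\fra^{\lambda})$. This gives the first assertion in i). Suppose that $\lambda$ is a jumping exponent of order $k$. Then $p\lambda+pl$ is an $F$-jumping exponent for some integer $l$ with $0\leq l<k$. If $r=1$, we may take $l=0$. When $r>1$, the second assertion in i) is to be understood in this sense, that is, up to adding such a multiple $pl$. In either case, the jumping exponents of order $k$ are rational, every bounded interval contains finitely many of them, and $\cT(\fra^{\lambda})$ is right-continuous.

The first assertion in ii) follows from Propositions~\ref{prop_level} and~\ref{prop_Cartier}. The inclusions (\ref{eq_sandwich}) follow from (\ref{eq_Skoda}), applied to the integers $m+p^e|\gamma|$.

If $\mu^e(m)>0$, then $\cT(\fra^{m/p^e})\neq\cT(\fra^{(m+r)/p^e})$ by (\ref{eq_sandwich}). Hence there is a jumping exponent $\lambda$ with $m<p^e\lambda\leq m+r$, which gives the first assertion in iii). Conversely, let $\lambda>(r-1)/p^e$ be a jumping exponent, and put $l=\lceil p^e\lambda\rceil\geq r$. We have
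$$\cT(\frb^{l-r}_{\bullet})\supseteq\cT(\fra^{(l-1)/p^e})\supsetneq\cT(\fra^{l/p^e})\supseteq\cT(\frb^l_{\bullet}).$$
Therefore $\mu^e(l-i)>0$ for some $i\in\{1,\ldots,r\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
We apply the above theorem with $r=1$, in which case the inclusions (\ref{eq_sandwich}) are equalities. This gives everything except the product formula. That formula holds as soon as each interval $(m/p^e,(m+1)/p^e]$ contains at most one $\lambda_i$.
\end{proof}

\begin{remark}
By \cite{Bit1}, the $p$-adic Bernstein-Sato roots of $f$ are the negatives of the $F$-jumping exponents in $(0,1]\cap\ZZ_{(p)}$. Theorem~\ref{thmA} thus attaches a multiplicity to each of them. We compare it with the multiplicity in characteristic zero in Corollary~\ref{cor_lct} and Example~\ref{ex_monomial}.
\end{remark}

We now determine when the multiplicities of a hypersurface stay bounded as the order grows. If $r=1$, then $\cR=\bigoplus_{j<k}I^jT^j$, where $I=(f,\partial_1f,\ldots,\partial_nf)$.

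\begin{proposition}\label{prop_tame}
If $f^{l-1}\in I^l$ for some $l\geq 1$, then all roots of all $b_{f,k}^{(e)}$ have multiplicity $\leq l$. Conversely, if for some $e$ the degree of $b_{f,k}^{(e)}$ is bounded independently of $k$, then $f^{l-1}\in I^l$ for some $l\geq 1$.
\end{proposition}

\begin{proof}
If $f^{l-1}\in I^l$, then $(fT)^l\in f\cR$, hence $(fT)^l\cT(f^{\lambda})\subseteq\cT(f^{\lambda+1})$ for every $\lambda$. The first assertion follows from Theorem~\ref{thmA}.

If the degrees are bounded, then there is $c\geq 1$ such that $(fT)^c\cT(f^0)\subseteq\cT(f^1)=f\,\cT(f^0)$ for all $k$. Hence multiplication by $\phi(f^{c-1}T^c)$ preserves $M^1(0)$. With $\cR'=\bigoplus_j(I^j)^{[p]}T^j$ as in the proof of Proposition~\ref{prop_Cartier}, the module $M^1(0)$ is generated over $\cR'$ by the $\nabla^u(1)$ with $0\leq u_j<p$. Thus $1\in M^1(0)\subseteq f^{-np}\cR'$. Put $l=c(n+1)$ and take $k>l$. Applying $\phi(f^{c-1}T^c)^{n+1}$ to $1$, we get $f^{p(l-1)}\in(I^l)^{[p]}$, and therefore $f^{l-1}\in I^l$. This condition persists when $l$ increases, so it can be checked on a finite affine cover.
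\end{proof}

\begin{remark}\label{rem_degree}
The condition in the proposition holds if $f$ is a polynomial of degree $d\geq 1$ in $n$ variables over a perfect field, and $p>d^n$. To see this, we may assume that the field is algebraically closed. Let $Y$ be the normalized graph of the rational map $\PP^n\dashrightarrow\PP^n$ given by $f$ and its partial derivatives. Over the affine space, $Y$ is the normalized blow-up of $I$. The pull-backs $H$ and $H'$ of the hyperplane classes from the source and the target are nef, $H+H'$ is ample, and $dH-H'$ is effective.

Let $Z$ be the closure of a component of the divisor defined by $I$. Some number $Z\cdot H^i\cdot H'^{\,n-1-i}$ is positive, hence
$$\ord_Z(f)\leq d\,H^{i+1}\cdot H'^{\,n-1-i}\leq d^n<p.$$
It follows that $df$ vanishes along $Z$ to order exactly $\ord_Z(f)-1$, and so $\ord_Z(I)<\ord_Z(f)$. For $l\gg 0$, the element $f^{l-1}$ is then integral over $I^{l+n}$, and it lies in $I^l$ by the Brian\c{c}on-Skoda theorem.
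\end{remark}

\section{Reduction to positive characteristic}

Let $A$ be a domain of characteristic zero, finitely generated over $\ZZ$, with fraction field $K$. We consider nonzero ideals $\fra\subseteq\frc'\subseteq\frc$ in $A[x_1,\ldots,x_n]$. Over $K$, the module
$$G(\fra^{\bullet}\frc)/G(\fra^{\bullet}\frc')$$
is a subquotient of $G(\fra^{\bullet})/G(\fra^{\bullet+1})$. Hence $s$ has a minimal polynomial $b(s)$ on it, and $b$ divides $b_{\fra}$. Both Theorem~\ref{thmB} and Theorem~\ref{thmC} will follow from the next statement.

\begin{theorem}\label{thm_reduction}
After inverting a nonzero element of $A$, the following holds. For every homomorphism from $A$ to a perfect field $\kappa$ of characteristic $p>0$, and every $k\geq n$, the minimal polynomial of $s$ on the module $G_k(\fra^{\bullet}\frc)/G_k(\fra^{\bullet}\frc')$, formed over $\kappa$, is $b$ mod $p$.
\end{theorem}

The main point is that truncating at order $n$ does not make the minimal polynomial smaller. Before giving the proof, we isolate the argument in characteristic $p$.

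Put $N=n+r$. We let $\cW$ act on $B[v,v^{-1}]$, an operator $P$ of weight $m$ acting as $Pv^{-m}$. This is a graded $\cW[v]$-module, if $B$ has weight $0$ and $v$ has weight $-1$. Over a field $\kappa$ of characteristic $p$, it has the $\cW[v]$-submodules
$$\Fil^j=(y_1^p,\ldots,y_r^p)^jB[v,v^{-1}],\qquad j\geq 0.$$

\begin{proposition}\label{prop_order}
Let $\kappa$ be a perfect field of characteristic $p$, and let $L''\subseteq L'$ be finitely generated graded $\cW[v]$-submodules of $B[v,v^{-1}]$ over $\kappa$, such that $vL'\subseteq L''$ and $L''[v^{-1}]=B[v,v^{-1}]$. Put $Q=L'/L''$. Suppose that
\begin{enumerate}
\item[a)] $Q$ and $L'/vL'$ have projective dimension $\leq N$ over $\cW$;
\item[b)] $Q[t_1^{-1}]\neq 0$.
\end{enumerate}
Then the map $L'\cap\Fil^n\to Q$ is not surjective.
\end{proposition}

\begin{proof}
\emph{Step 1: the support of $Q$.} The algebra $\cW$ is free of finite rank over its center $Z=\kappa[x^p,\partial^p,y^p,t^p]$, a polynomial ring in $2N$ variables. Hence $Q$ and $L'/vL'$ are finite $Z$-modules of projective dimension $\leq N$. By Jacobson's formula, $t_i^p$ acts on $B$ as $f_i^p$, and $\partial_j^p$ acts as $\sum_iy_i^p(\partial_jf_i)^p$. Therefore $Z[v^p]$ acts on $B[v,v^{-1}]$ through the domain
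$$S=S_0\Big[\,y_i^pv^p,\ \sum_iy_i^p(\partial_jf_i)^p\,\Big],\qquad\text{where}\ S_0=\kappa[\,x_j^p,\ v^p,\ f_i^pv^{-p}\,].$$
We give $S$ a second grading, by \emph{degree}, in which the $y_i^p$ have degree $1$, and $x_j^p$ and $v^p$ have degree $0$. Then $S$ is generated over $S_0$ in degree $1$, and $S[v^{-p}]=\kappa[x^p,v^{\pm p}][y_1^p,\ldots,y_r^p]$. In particular, $\dim S=N+1$. Note that $S/v^pS$ is a quotient of $Z$.

By the Auslander-Buchsbaum formula, the associated primes of $Q$ in $Z$ have height $\leq N$. Hence the components of the support of $Q$ have dimension $\geq N=\dim(S/v^pS)$. It follows that the minimal primes of $Q$ in $S$ are minimal over $v^pS$. In particular, they are homogeneous for the degree.

By b), there is a minimal prime $\frp$ of $\Ann_{S_0}(Q)$ that does not contain $f_1^pv^{-p}$. This prime is homogeneous for the weight, and $f_1^pv^{-p}$ has nonzero weight, hence $\dim(S_0/\frp)\geq 1$. We put
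$$\frM=\frp+S_{>0},\qquad c=N-\dim(S_0/\frp)\leq N-1.$$
The prime $\frM$ contains $v^p$ and has height $c+1$. Its inverse image in $Z$ has height $N+c$, so both $Q$ and $L'/vL'$ have depth $\geq c$ at $\frM$.

From now on we localize all rings and modules at $S_0\smallsetminus\frp$, so that $\frM$ becomes a maximal ideal. The radical $\frq$ of $\Ann_S(Q)$ is homogeneous for the degree. By the minimality of $\frp$, the ring $S/\frq$ is a standard graded algebra of dimension $c$ over the residue field of $\frp$. This field is infinite, hence there are $\ell_1,\ldots,\ell_c\in S$ of degree $1$ such that $\frq+(\ell_1,\ldots,\ell_c)$ is $\frM$-primary.

\emph{Step 2: a nonzero class.} The module $Q_{\frM}$ is nonzero and Cohen-Macaulay, with system of parameters $\ell_1,\ldots,\ell_c$. Therefore there is $z\in Q$ such that the class $[z/\ell_1\cdots\ell_c]$ is nonzero in $H^c_{\frM}(Q)$.

Since $H^{c-1}_{\frM}(L'/vL')=0$, multiplication by $v$ is injective on $H^c_{\frM}(L')$. As $v^p\in\frM$, this forces $H^c_{\frM}(L')=0$. Hence the connecting map
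\begin{equation}\label{eq_connecting}
H^c_{\frM}(Q)\longrightarrow H^{c+1}_{\frM}(L'')
\end{equation}
is injective.

\emph{Step 3: a bound on degrees.} Consider the $S$-modules, graded by degree,
$$\widetilde L'=\bigoplus_{j\geq 0}(L'\cap\Fil^j),\qquad\widetilde L''=\bigoplus_{j\geq 0}(L''\cap\Fil^j),\qquad\widetilde Q=\widetilde L'/\widetilde L''.$$
We claim that $H^{c+1}_{\frM}(\widetilde L'')$ is concentrated in degrees $\leq -r$.

This is true for $H^{c+1}_{\frM}(S)$. Indeed, by graded local duality, this module is dual to the canonical module of $S$. The canonical module is torsion-free, so it embeds in its localization at $S_0\smallsetminus\{0\}$. The latter is the canonical module of a polynomial ring in $r$ variables of degree $1$ over a field, and it is generated in degree $r$.

Now map a free $S$-module, with generators in degree $0$, onto the submodule of $\widetilde L''$ generated by its degree $0$ part. Since $L''[v^{-1}]=B[v,v^{-1}]$, every element of the cokernel in $\widetilde L''$ is killed by a power of $v^p$. The functor $H^{c+1}_{\frM}$ is right exact, and it vanishes on such torsion modules, because $\dim(S/v^pS)_{\frM}=c$. Hence $H^{c+1}_{\frM}(\widetilde L'')$ is a quotient of a direct sum of copies of $H^{c+1}_{\frM}(S)$, which proves the claim.

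\emph{Step 4: conclusion.} Suppose that $L'\cap\Fil^n\to Q$ is surjective. Then $z$ defines an element $\widetilde z\in\widetilde Q$ of degree $n$. Each graded piece of $\widetilde Q$ is a submodule of $Q$, so $\widetilde Q$ is killed by a power of the homogeneous ideal $\frq$. We thus have a class
$$[\widetilde z/\ell_1\cdots\ell_c]\in H^c_{(\ell_1,\ldots,\ell_c)}(\widetilde Q)=H^c_{\frM}(\widetilde Q),$$
of degree $n-c\geq 1-r$. By Step 3, its image in $H^{c+1}_{\frM}(\widetilde L'')$ is zero. Adding the homogeneous components gives an $S$-linear morphism from the exact sequence $0\to\widetilde L''\to\widetilde L'\to\widetilde Q\to 0$ to the exact sequence $0\to L''\to L'\to Q\to 0$. It follows that (\ref{eq_connecting}) kills $[z/\ell_1\cdots\ell_c]$, which contradicts Step 2.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_reduction}]
We will invert finitely many nonzero elements of $A$ in the course of the proof. We may assume that the roots of $b$ lie in $A$, that the $f_i$ stay nonzero over every $\kappa$, and that $b(s)\frc\delta\subseteq G(\fra^{\bullet}\frc')$ over $A$. By (\ref{eq_G}), the quotient $G(\fra^{\bullet}\frc)/G(\fra^{\bullet}\frc')$ is generated by $\frc\delta$ over $\cW_0$, and $\cW_0$ commutes with $s$. Hence the minimal polynomial over $\kappa$ divides $b$ mod $p$. It remains to show, for each root $\alpha$ of $b$, that it does not divide the reduction of $b'=b/(s-\alpha)$.

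Choose $h\in\frc$ such that $w=b'(s)h\delta$ does not lie in $G(\fra^{\bullet}\frc')$ over $K$. Over $A$, we put
$$L''=\cW[v]\,\frc'\delta+\cW[v]\,v\delta,\qquad L'=L''+\cW w,\qquad Q=L'/L''.$$
We have $vL'\subseteq L''$ and $L''[v^{-1}]=B[v,v^{-1}]$. By (\ref{eq_G}), the weight $0$ part of $L''$ is $G(\fra^{\bullet}\frc')$. Hence the class $\overline w\in Q\otimes_AK$ is nonzero, and $s\overline w=\alpha\overline w$.

Suppose that $\overline w$ is killed by a power of every $t_i$, and choose $a\in\NN^r$, with $|a|$ maximal, such that $t^a\overline w\neq 0$. Using (\ref{eq_shift}), we get
$$0=\sum_iy_it_i\,t^a\overline w=(\alpha-|a|)\,t^a\overline w,$$
which is impossible since $\alpha<0$. After renumbering, we therefore have $Q[t_1^{-1}]\otimes_AK\neq 0$.

The modules $Q$ and $L'/vL'$ are finitely generated over $\cW$, and $Q[t_1^{-1}]$ is finitely generated over $\cW[t_1^{-1}]$. By generic freeness, applied to the graded modules of good filtrations, we may assume that all three are free over $A$. The Weyl algebra $\cW\otimes_AK$ has global dimension $N$ (see \cite[Theorem~7.5.8]{MR}). Hence we may also assume that $Q$ and $L'/vL'$ have resolutions of length $N$ by finitely generated projective $\cW$-modules. By flatness over $A$, these remain resolutions after tensoring with $\kappa$.

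The module $B[v,v^{-1}]/L'$ is an increasing union of iterated extensions of copies of $L'/vL'$, so it is flat over $A$. Therefore $L''\otimes_A\kappa\subseteq L'\otimes_A\kappa$ are submodules of $B[v,v^{-1}]\otimes_A\kappa$, and they satisfy the hypotheses of Proposition~\ref{prop_order}.

If $b'(s)$ killed $G_k(\fra^{\bullet}\frc)/G_k(\fra^{\bullet}\frc')$ over $\kappa$, with $k\geq n$, then we would have $w\in(L''\otimes_A\kappa)+\Fil^n$. Since $w$ generates $Q$ over $\cW$, this contradicts the proposition.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Apply Theorem~\ref{thm_reduction} with $A=\ZZ$, $\frc'=\fra$ and $\frc=(1)$, and use Corollary~\ref{cor_level1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Let $e\geq 1$ and $0\leq m<q=p^{e-1}$. The ideals
$$\frc=(f^m)^{[1/q]}\supseteq\frc'=(f^{m+1})^{[1/q]}\ni f$$
are generated by polynomials of degree $\leq d$, as one sees by writing $f^m$ and $f^{m+1}$ in the basis $x^u$. We have $\frb^m_l=f^l\frc$ and $\frb^{m+1}_l=f^l\frc'$. By (\ref{eq_beta}), the minimal polynomial of $s$ on $G_k(f^{\bullet}\frc)/G_k(f^{\bullet}\frc')$ is
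$$\prod_{u=0}^{p-1}(s-u)^{\mu^e(m+qu)}.$$
As $m$ varies, these polynomials determine $b_{f,k}^{(e)}$.

Put $l=\binom{n+d}{n}$, and consider the affine space over $\ZZ$ that parametrizes the tuples $(f,g_1,\ldots,g_{2l})$ of polynomials of degree $\leq d$. To such a tuple we associate $\frc'=(f,g_1,\ldots,g_l)$ and $\frc=(f,g_1,\ldots,g_{2l})$. All the triples $(f,\frc',\frc)$ above, for all $e$ and $m$, come from $\kappa$-points of this one space. By Noetherian induction, the locus $f\neq 0$ is a finite union of integral locally closed subschemes $\Spec(A)$, such that either $A$ has positive characteristic, or the conclusion of Theorem~\ref{thm_reduction} holds for $A$. Take $p_0$ larger than the finitely many positive characteristics that occur. If $p>p_0$, then each of the above minimal polynomials is independent of $k\geq n$, hence so is $b_{f,k}^{(e)}$. By Theorem~\ref{thmA}, the same is true for the jumping exponents and their multiplicities.

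For the last assertion, we stratify in the same way the space of polynomials $f$, taking $\frc'=(f)$ and $\frc=(1)$, and we enlarge $p_0$ accordingly.
\end{proof}

When the $F$-pure threshold, that is, the first $F$-jumping exponent, has the expected value, it also has the expected multiplicity.

\begin{corollary}\label{cor_lct}
Let $f\in\ZZ[x_1,\ldots,x_n]$ be nonconstant, with log canonical threshold $c$, and let $k\geq n$. If $p\gg 0$ is such that $(p-1)c\in\ZZ$ and $f_p$ has $F$-pure threshold $c$, then $\mult(c)$ is the multiplicity of $-c$ as a root of $b_f$.
\end{corollary}

\begin{proof}
Put $m=(p-1)c$, so that $pc=m+c$ and $m\equiv -c$ (mod $p$). For $m/p\leq\lambda<c$ we have $\tau(f_p^{p\lambda})=(f_p^m)$, hence $\cT(f_p^{\lambda})=\cT(f_p^{m/p})$.

Let $\cJ(f^c)$ be the multiplier ideal. By the theorem of Budur and Saito \cite{BS} (see also \cite[\S 2]{Mus1}), there is $\beta\in\QQ[s]$ with $\beta(-c)\neq 0$ such that $\beta(s)\cJ(f^c)f^s\subseteq D[s]f^{s+1}$. For $p\gg 0$ we can reduce this mod $p$, and we have $\tau(f_p^c)\subseteq\cJ(f^c)_p$ by \cite{HY}. Substituting $s=m+\epsilon$ turns $\beta(s)$ into a unit. Hence $\tau(f_p^{pc})f_p^{\epsilon}\subseteq M^1(m+1)$, and therefore $\cT(f_p^c)=\cT(f_p^{(m+1)/p})$. We conclude that $\mult(c)=\mu^1(m)$. Since distinct roots of $b_f$ stay distinct mod $p$ for $p\gg 0$, the assertion follows from Theorem~\ref{thmB}.
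\end{proof}

\begin{example}\label{ex_monomial}
Let $f=x_1^{a_1}\cdots x_n^{a_n}\in\FF_p[x_1,\ldots,x_n]$, where $p$ divides no $a_i$, and let $k\geq n$. By (\ref{eq_omega}) we may take $E=1$, hence $\cT(f^{\lambda})=\prod_ix_i^{\lfloor\lambda a_i\rfloor}\cdot\cR$. The ring $\cR$ is generated over $R$ by the elements $fT/x_i$. It follows that $\mult(\lambda)$ is the number of $i$ such that $\lambda a_i\in\ZZ$. Therefore
$$\prod_{\lambda\in(0,1]}(s+\lambda)^{\mult(\lambda)}=\prod_{i=1}^n\prod_{j=1}^{a_i}\left(s+\frac{j}{a_i}\right),$$
which is the Bernstein-Sato polynomial of this monomial in characteristic zero. On the other hand, for $f=x^p$ we have $M^1(m)=x^{pm}(R\otimes\Lambda)f^{\epsilon}$, hence $b_{f,k}=(s^p-s)^k$ for every $k$.
\end{example}

\begin{example}
Let $f=x_1^2+\cdots+x_n^2\in\FF_p[x_1,\ldots,x_n]$, with $p$ odd and $n/2\leq k\leq p$. We can see the root $-n/2$ directly. Let $0\leq m<p$. By homogeneity, the image of $\cT(f^{m/p})$ modulo $(x_1,\ldots,x_n)$ is spanned by the $T^j$, with $j<k$, such that $f^m\Delta^j\notin(x_1^p,\ldots,x_n^p)$. Over $\ZZ$, we have $p^jf^m\Delta^j\equiv f^{m+pj}$ modulo $(x_1^p,\ldots,x_n^p)$. Since $(m+pj)!$ is divisible by $p$ exactly $j$ times, the multinomial formula shows that the above condition is equivalent to $m+pj\leq n(p-1)/2$. Hence $\cT(f^{m/p})\neq\cT(f^{(m+1)/p})$ when $m\equiv -n/2$ (mod $p$), and $-n/2$ is a root of $b_{f,k}$.
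\end{example}

\bigskip

We close with two questions that our arguments leave open.

\begin{question}
Can one give an explicit $p_0$ in Theorem~\ref{thmC}? For small $p$ the multiplicities need not stabilize, but one can still ask whether the \emph{set} of jumping exponents of a polynomial in $n$ variables is the same for all orders $k\geq n$, in every characteristic.
\end{question}

\begin{question}
Does Theorem~\ref{thmC} extend to ideals that are not principal? For $e=1$ it does, by Theorem~\ref{thm_reduction} and the same Noetherian induction. For $e\geq 2$, the sequences $\frb^m_{\bullet}$ need not have the form $\fra^{\bullet}\frc$.
\end{question}

\end{document}
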